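\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathfrak p}
\newcommand{\nil}{\mathfrak n}
\newcommand{\eps}{\varepsilon}
\def\pf{\noindent{\bf Proof.}\ }
\def\epf{\hfill$\Box$\medskip}

\title{Rankin-Cohen algebras and associativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we decide whether the identities satisfied by the Rankin-Cohen brackets follow from the associativity of the Cohen-Manin-Zagier products, a question which goes back to Zagier. We prove that they do up to nilpotent elements, and that two of the products are enough: Eholzer's product and any other one. This gives two axioms for reduced Rankin-Cohen algebras. It also identifies the universal identities as the expressions which have a power that vanishes by these two axioms. Finally, we show that the result is sharp. One product is not enough, and in the presence of nilpotent elements the whole family is not enough, even if finitely many identities are added to it.
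\end{abstract}

\section{Introduction}

Rankin \cite{rankin} and Cohen \cite{cohen} found a sequence of bilinear differential operators $[f,g]_n$ which send modular forms of weights $k$ and $l$ to a modular form of weight $k+l+2n$. These brackets satisfy many identities. The bracket $[\ ,\ ]_0$ is the usual product and $[\ ,\ ]_1$ is a Poisson bracket, while the later identities are more complicated and usually involve the weights. Zagier \cite{zagier} defined a Rankin-Cohen algebra to be a graded vector space with operations satisfying all of these identities, and he left open the problem of replacing this definition by axioms. A recent survey of the brackets is \cite{kp}.

A natural candidate for the axioms is associativity. Eholzer observed that $\sum_n\hbar^n[f,g]_n$ is an associative product. Cohen, Manin and Zagier \cite{cmz} placed it in a one-parameter family
\[
f*_\mu g=\sum_{n\ge0}\hbar^n\,t_n^\mu(k,l)\,[f,g]_n
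\]
of associative products, in which Eholzer's product is $*_0$; see also \cite{uu}. Zagier \cite{zagier} raised the possibility that the associativity of this family accounts for all the identities among the brackets.

The passage from the brackets to associativity is by now well understood. Eholzer's product is a form of the Moyal product \cite{ovsienko,os,bty}, and Connes and Moscovici \cite{cm} extended it to actions of their Hopf algebra. Yao \cite{yao} proved uniqueness results for the coefficients $t_n^\mu$, the brackets being given. The work closest to ours is that of Labriet and Poulain d'Andecy \cite{lp}. They found a family of trilinear identities, with Racah polynomials as coefficients, which generates all the identities and gives a new proof of the associativity of $*_0$. Their family has $n+1$ identities in order $n$ for each ordered triple of weights. The associativity of one product has a single identity there.

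We go in the opposite direction, from associativity to the brackets. We start with arbitrary bilinear operations $[\ ,\ ]_n$ of parity $(-1)^n$ on a graded vector space, and assume only that $*_0$ and one other product $*_\mu$ are associative. Our main result, Theorem \ref{thm:main}, says that the nilradical is then an ideal for all the operations, and that the quotient is a Rankin-Cohen algebra. For example, take $\mu=8$. If the product $[\ ,\ ]_0$ has no nilpotent elements, then the operations satisfy every Rankin-Cohen identity if and only if
\[
\sum_{n\ge0}\hbar^n[f,g]_n
\quad\hbox{and}\quad
\sum_{n\ge0}\hbar^n\Big(1+\frac{4n(n-1)}{(k+1)(l+1)(k+l+2n-3)}\Big)[f,g]_n
\]
are both associative. We do not assume that the operations are differential operators, or that the algebra is finitely generated. On the other hand, we show in Section 6 that the answer to Zagier's question is negative if nilpotent elements are allowed. Thus the identities do not all follow from associativity, but a power of each one does.

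The proof has two parts. In Section 3, we use the two associativity laws in order $\hbar^2$ to show that the Poisson bracket vanishes on fractions of weight zero. A construction of Zagier then produces a derivation, and hence a second sequence of brackets. At the first order where the two sequences could differ, their difference is a Hochschild cocycle which remains a cocycle when it is multiplied by a certain function of the weights. In Section 4, we show that such a cocycle vanishes. The two parts are combined in Section 5.

\section{Prerequisites}

This section fixes the notation and states the one substantial result which the proof of the main theorem takes from the literature. All vector spaces are complex. Unless we say otherwise, $f,g,h$ are homogeneous of weights $k,l,m$.

\subsection{Rankin-Cohen algebras}

\begin{dfn}
A bracket algebra is a graded vector space $A=\bigoplus_{k\ge0}A_k$, with an element $1\in A_0$ and bilinear maps $[\ ,\ ]_n:A_k\times A_l\to A_{k+l+2n}$ for $n\ge0$, such that
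\[
[g,f]_n=(-1)^n[f,g]_n,\qquad [1,f]_0=f,\qquad [1,f]_n=0\quad(n>0).
\]
We write $fg=[f,g]_0$ and $\{f,g\}=[f,g]_1$.
\end{dfn}

Let $R=\bigoplus_{k\ge0}R_k$ be a commutative graded algebra with a derivation $D$ which raises the weight by $2$. It is a bracket algebra for
\begin{equation}\label{eq:rc}
[f,g]_n=\sum_{r+s=n}(-1)^r\binom{n+k-1}{s}\binom{n+l-1}{r}D^rf\,D^sg .
\end{equation}
Following \cite{zagier}, we call such an algebra {\em standard}.

By an {\em expression} we mean a homogeneous linear combination of iterated brackets of $1$ and of variables of prescribed weights. It is a {\em universal identity} if it vanishes in every standard algebra. A {\em Rankin-Cohen algebra} is a bracket algebra in which all universal identities hold. We impose no condition on the dimensions of the spaces $A_k$.

\subsection{The Cohen-Manin-Zagier products}

For $\mu\in\C$, put
\begin{equation}\label{eq:t}
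t_n^\mu(k,l)=\sum_{0\le j\le n/2}\binom{n}{2j}\prod_{i=0}^{j-1}
\frac{(2i+1)\big(\mu-4i(i+1)\big)}{(k+2i+1)(l+2i+1)(k+l+2n-2i-3)} .
\end{equation}
The denominators are positive for $k,l\ge0$. We have $t_0^\mu=t_1^\mu=t_n^0=1$ and
\[
t_2^\mu(k,l)=1+\frac{\mu}{(k+1)(l+1)(k+l+1)} .
\]
For any bracket algebra $A$, these coefficients define a product $*_\mu$ on $A[[\hbar]]$ by the formula in the introduction.

\begin{thm}[\cite{cmz}; see also \cite{yao}]\label{thm:cmz}
On a standard algebra, $*_\mu$ is associative for every $\mu$.
\end{thm}

In the notation of \cite{cmz}, the weights are $2k$ and $2l$, the parameter is $\kappa$ with $\mu=(2\kappa-1)(2\kappa-3)$, and there is a factor $(-1/4)^n$, which we have absorbed in $\hbar^n$. The statement for holomorphic functions of positive even weights implies the one above. Indeed, the coefficient of each $D^pf\,D^qg\,D^rh$ in the associator is a rational function of $k,l,m$, and it is regular for $k,l,m\ge0$.

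Fix $n\ge2$ and $\mu\neq0$, and write
\[
u=t_n^\mu-1,\qquad \gamma=\binom n2\mu,\qquad c=2n-3 .
\]
The leading term of $u(k,l)$ is $\gamma/\big((k+1)(l+1)(k+l+c)\big)$. For fixed $a,b>0$ and $k\ge0$, formula (\ref{eq:t}) gives
\begin{equation}\label{eq:u1}
u(a/\eps,b/\eps)=\frac{\gamma\eps^3}{(a+\eps)(b+\eps)(a+b+c\eps)}+O(\eps^6)\qquad(\eps\to0),
\end{equation}
and
\begin{equation}\label{eq:u2}
u(k,bw)\sim\frac{\gamma}{(k+1)b^2w^2},\qquad
u(k+aw,bw)\sim\frac{\gamma}{ab(a+b)w^3}\qquad(w\to\infty).
\end{equation}
In particular, $l\mapsto u(k,l)$ is a nonconstant rational function for each $k\ge0$.

\subsection{Hochschild cochains}

Let $A$ be a commutative algebra and $\Delta$ a bilinear map from $A\times A$ to an $A$-module. Its Hochschild coboundary is
\[
\delta\Delta(f,g,h)=f\Delta(g,h)-\Delta(fg,h)+\Delta(f,gh)-h\Delta(f,g).
\]
If $\Delta$ is antisymmetric, then
\[
\delta\Delta(f,g,h)-\delta\Delta(f,h,g)+\delta\Delta(h,f,g)
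=2\big(f\Delta(g,h)+g\Delta(f,h)-\Delta(fg,h)\big).
\]
So an antisymmetric cocycle is a derivation in each argument. When $A$ is graded and $t$ is a function of two weights, $t\Delta$ denotes the cochain $(f,g)\mapsto t(k,l)\Delta(f,g)$.

As usual in deformation theory \cite{gerstenhaber}, we read the associativity of $*_\mu$ order by order. In order $0$ it says that $fg$ is associative. In order $n\geq1$ it says that
\begin{equation}\label{eq:assoc}
\begin{split}
\delta\big(t_n^\mu[\ ,\ ]_n\big)(f,g,h)=\sum_{\substack{r+s=n\\ r,s\ge1}}\Big(&t_r^\mu(k,l)\,t_s^\mu(k+l+2r,m)\,[[f,g]_r,h]_s\\[-2mm]
&-t_r^\mu(l,m)\,t_s^\mu(k,l+m+2r)\,[f,[g,h]_r]_s\Big).
\end{split}
\end{equation}

\section{Recovering the derivation}

In this section, $\mu\ne0$ and $A$ is a bracket algebra on which $*_0$ and $*_\mu$ are associative. We use (\ref{eq:assoc}) only for $n\le2$.

\subsection{An identity for the first bracket}

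\begin{lem}\label{lem:poisson}
The algebra $A$ is a Poisson algebra. If $f_1,f_2,f_3$ have the same weight, then
\begin{equation}\label{eq:cyclic}
f_3\{\{f_1,f_2\},g\}+f_1\{\{f_2,f_3\},g\}+f_2\{\{f_3,f_1\},g\}=0 .
\end{equation}
\end{lem}

\pf By (\ref{eq:assoc}) with $n=1$, the first bracket is an antisymmetric cocycle, so it satisfies the Leibniz rule. Write $\beta=[\ ,\ ]_2$. Equation (\ref{eq:assoc}) with $n=2$, for the two products, gives
\begin{equation}\label{eq:order2}
\delta\beta(f,g,h)=\{\{f,g\},h\}-\{f,\{g,h\}\},\qquad \delta(\beta/p)=0,
\end{equation}
where $p(k,l)=(k+1)(l+1)(k+l+1)$. Since $\beta$ is symmetric, the cyclic sum of $\delta\beta(f,g,h)$ is zero. This is the Jacobi identity, and the first equation becomes $\delta\beta(f,g,h)=\{\{f,h\},g\}$.

Now suppose that $m=k$. Then $p(k,l)=p(l,m)$ and $p(k+l,m)=p(k,l+m)$. The second equation in (\ref{eq:order2}) therefore reads
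\[
\beta(f,gh)-\beta(fg,h)=\frac{2k+l+1}{l+1}\big(h\beta(f,g)-f\beta(h,g)\big).
\]
Substituting this into the first equation, we obtain
\[
(l+1)\{\{f,h\},g\}=2k\big(h\beta(f,g)-f\beta(h,g)\big).
\]
Take $(f,h)=(f_1,f_2)$, multiply by $f_3$ and sum cyclically. The right hand side cancels, which proves (\ref{eq:cyclic}). \epf

\subsection{Minimal primes}

Let $\p$ be a minimal prime ideal of $A$. We recall why $\p$ is stable under every derivation $\xi$. In characteristic zero, the set of $a$ with $\xi^ia\in\p$ for all $i\geq0$ is a prime ideal. It is contained in $\p$, so it equals $\p$. Applying this to the derivations $f\mapsto kf$ and $\{\,\cdot\,,g\}$, we see that $\p$ is a homogeneous Poisson ideal.

Let $K$ be the $\mathbb Z$-graded domain obtained from $A/\p$ by inverting all nonzero homogeneous elements. The Poisson bracket extends uniquely to $K$, and it raises the weight by $2$.

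\begin{lem}\label{lem:zero}
We have $\{s,t\}=0$ for all $s,t\in K_0$.
\end{lem}

\pf Choose a nonzero homogeneous $F\in A/\p$ such that $Fs$ and $Ft$ lie in $A/\p$. Let $g\in A/\p$ be homogeneous, and put
\[
X=\{\,\cdot\,,g\},\qquad U=F\{F,s\},\qquad V=F\{F,t\}.
\]
For $(f_1,f_2,f_3)=(Fs,Ft,F)$, we have
\[
\{f_1,f_2\}=F^2\{s,t\}+sV-tU,\qquad \{f_2,f_3\}=-V,\qquad\{f_3,f_1\}=U .
\]
So (\ref{eq:cyclic}) becomes $X(F^2\{s,t\})+V\,Xs-U\,Xt=0$. After division by $F^2$, this is
\begin{equation}\label{eq:log}
X\{s,t\}+\frac{\Lambda(F)}{F}=0,
\end{equation}
where $\Lambda$ is the derivation of $K$ defined by
\[
\Lambda(G)=2\{s,t\}\,XG+\{G,t\}\,Xs-\{G,s\}\,Xt .
\]
Equation (\ref{eq:log}) also holds with $FG$ in place of $F$, for any nonzero homogeneous $G\in A/\p$. Subtracting the two equations gives $\Lambda(G)=0$. Hence $\Lambda$ vanishes on $K$, and in particular
\[
0=\Lambda(s)=3\{s,t\}\{s,g\}.
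\]
The right hand side is a derivation in $g$, so it vanishes for all $g\in K$. Taking $g=t$, we get $\{s,t\}^2=0$, and $K$ is a domain. \epf

The formulas for $\partial$, $\Phi$ and $D$ in the next proof are those used by Zagier \cite{zagier} for algebras which are already known to be Rankin-Cohen algebras.

\begin{prop}\label{prop:model}
Let $e\notin\p$ be homogeneous of weight $w>0$. There are a standard algebra $R$, which is a domain, and a homomorphism of graded algebras $\pi:A\to R$ with kernel $\p$, such that
\[
\pi\{f,g\}=\{\pi f,\pi g\}\quad\hbox{for all }f,g,\qquad \pi[e,e]_2=[\pi e,\pi e]_2 .
\]
\end{prop}

\pf We use the same letter for an element of $A$ and its image in $K$. Define a derivation of $K$ by $\partial f=\{e,f\}/(we)$, and put
\[
Q(f,g)=\{f,g\}-(kf\,\partial g-lg\,\partial f).
\]
Then $Q$ is antisymmetric, it is a derivation in each argument, and $Q(e,\cdot)=0$. By Lemma \ref{lem:zero}, it vanishes on $K_0\times K_0$. Every nonzero $f\in K_k$ satisfies $f^w=e^ks$ with $s\in K_0$, so that
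\[
wf^{w-1}Q(f,\cdot)=e^kQ(s,\cdot).
\]
Applying this in both arguments, we find $Q=0$.

Let $\Phi\in K_4$ be the image of $[e,e]_2$ divided by $w^2(w+1)e^2$. Adjoin a variable $y$ of weight $2$, and define a derivation of $K[y]$ by
\[
Df=\partial f+kyf\quad(f\in K_k),\qquad Dy=y^2+\Phi .
\]
Let $R$ be the part of $K[y]$ of nonnegative weight, and let $\pi$ be the natural map. For $f,g$ in the image of $\pi$, we have
\[
kf\,Dg-lg\,Df=kf\,\partial g-lg\,\partial f,
\]
so $\pi$ preserves the first bracket. Since $\partial e=0$, we also have $De=wye$ and $D^2e=w(w+1)y^2e+w\Phi e$. Formula (\ref{eq:rc}) then gives
\[
[\pi e,\pi e]_2=w(w+1)\,e\,D^2e-(w+1)^2(De)^2=w^2(w+1)\Phi e^2,
\]
which is $\pi[e,e]_2$. \epf

\section{Rigidity of weighted cocycles}

In this section, we fix $n\ge2$ and $\mu\ne0$, and we study the cocycles $\Delta$ for which $u\Delta$ is also a cocycle. We look first at their values on the powers of one element.

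\subsection{The case of one generator}

Let $\Sigma$ be the set of pairs of positive integers $(a,b)$ with $a+b\le7$. We write $\sigma=a+b$ and $\tau=ab$. For a function $\varphi$ on $\{1,\dots,7\}$, put
\[
d\varphi(a,b)=\varphi(a)+\varphi(b)-\varphi(a+b).
\]
Adding a multiple of $a$ to $\varphi(a)$ does not change $d\varphi$, so we can always arrange that $\varphi(1)=0$.

\begin{lem}\label{lem:table}
Suppose that $r\in\C$, that $\varphi(1)=\psi(1)=\psi(2)=0$, and that
\[
d\varphi=\sigma\tau\,d\psi+r\,\frac{\tau}{\sigma}\qquad\hbox{on }\Sigma .
\]
Then $r=0$ and $\varphi=\psi=0$.
\end{lem}

\pf Put $G(a,b)=\varphi(a)+\varphi(b)-\sigma\tau(\psi(a)+\psi(b))$. The equation says that
\begin{equation}\label{eq:line}
\varphi(\sigma)=G(a,b)+\tau\Big(\sigma\psi(\sigma)-\frac r\sigma\Big).
\end{equation}
For each $\sigma\ge4$, the pairs $(1,\sigma-1)$ and $(2,\sigma-2)$ have different values of $\tau$. So they determine $\varphi(\sigma)$ and $\psi(\sigma)$ from the earlier values. Writing $\psi(3)=\xi$ and $r=180\eta$, we find
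\[
\begin{array}{c|cccc}
\sigma&2&3&4&5\\ \hline
\varphi(\sigma)&-90\eta&6\xi-210\eta&-24\xi-300\eta&66\xi-525\eta\\[1mm]
\psi(\sigma)&0&\xi&-\frac32\xi+\frac{15}4\eta&3\xi-\frac3{10}\eta
\end{array}
\]
For $\sigma=6$ there are three pairs, with $\tau=5,8,9$. Their values are
\[
G(1,5)=-24\xi-516\eta,\quad G(2,4)=48\xi-570\eta,\quad G(3,3)=-96\xi-420\eta .
\]
By (\ref{eq:line}), $G$ is an affine function of $\tau$ when $\sigma$ is fixed. Therefore
\[
0=G(1,5)-4G(2,4)+3G(3,3)=504(\eta-\xi).
\]
So $\xi=\eta$, and then $\varphi(6)=-570\eta$ and $\psi(6)=4\eta$. For $\sigma=7$ we have $\tau=6,10,12$, and
\[
G(1,6)=G(2,5)=-738\eta,\qquad G(3,4)=-801\eta .
\]
These values are affine in $\tau$ only if $\eta=0$. Hence $r=0$, and all the values of $\varphi$ and $\psi$ vanish. \epf

\begin{lem}\label{lem:scalar}
There is a number $w_0=w_0(n,\mu)\ge1$ with the following property. Let $w\ge w_0$, and let $C$ be a function on $\Sigma$ with values in a vector space. Suppose that both $C(a,b)$ and $u(aw,bw)\,C(a,b)$ lie in the image of $d$. If $C(1,1)=0$, or if $n\ge3$, then $C=0$.
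\end{lem}

\pf Composing with linear forms, we may assume that $C$ is complex valued. Put $\eps=1/w$ and
\[
v_\eps(a,b)=\frac{\gamma\eps^3}{u(a/\eps,b/\eps)} .
\]
This is a rational function of $\eps$. By (\ref{eq:u1}), it is regular at $\eps=0$, and
\[
v_\eps=\sigma\tau+\eps(\sigma^2+c\tau)+\eps^2(c+1)\sigma+O(\eps^3).
\]
Write $C=d\varphi$ and $uC=\gamma\eps^3d\psi$, with $\varphi(1)=\psi(1)=0$. The pair $(\varphi,\psi)$ lies in the kernel of
\[
L_\eps(\varphi,\psi)=d\varphi-v_\eps\,d\psi .
\]
We regard $L_\eps$ as a square matrix of size $12$. The unknowns are the values of $\varphi$ and $\psi$ at $2,\dots,7$, and the equations are indexed by the unordered pairs in $\Sigma$.

By Lemma \ref{lem:table} with $r=0$, the matrix $L_0$ is injective on the hyperplane $\psi(2)=0$. The same is then true of $L_\eps$ for small $\eps$. If $C(1,1)=0$, then $\psi(2)=0$, and so $C=0$.

Now let $n\ge3$, so that $c\ne1$. It is enough to show that the rational function $\det L_\eps$ is not identically zero. We first construct an approximate solution. Let $Y=(\varphi_*,\psi_*)$ be given by
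\[
\varphi_*(a)=-\frac{a^3}3-\eps(c+1)\frac{a^2}2,\qquad \psi_*(a)=1-\frac\eps a+\frac{\eps^2}{a^2},
\]
corrected by multiples of $a$ so as to vanish at $1$. Then
\[
d\varphi_*=\sigma\tau+\eps(c+1)\tau,\qquad
d\psi_*=1-\eps\Big(\frac\sigma\tau-\frac1\sigma\Big)+\eps^2\Big(\frac{\sigma^2-2\tau}{\tau^2}-\frac1{\sigma^2}\Big).
\]
Multiplying out, we get
\[
v_\eps\,d\psi_*=\sigma\tau+\eps(c+1)\tau+\eps^2(c-1)\frac\tau\sigma+O(\eps^3),
\]
and hence $L_\eps Y=-\eps^2(c-1)\tau/\sigma+O(\eps^3)$.

Suppose that $\det L_\eps$ vanishes identically. Then $L_\eps X=0$ for some vector $X$ with entries in $\C[[\eps]]$ and $X(0)\ne0$. By Lemma \ref{lem:table}, the coordinate $\psi(2)$ of $X$ is a unit of $\C[[\eps]]$. We rescale $X$ so that this coordinate equals that of $Y$. Write $X-Y=\sum_i\eps^iZ_i$. Every $Z_i$ lies in the hyperplane $\psi(2)=0$, and
\[
L_\eps(X-Y)=\eps^2(c-1)\frac\tau\sigma+O(\eps^3).
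\]
Comparing coefficients and applying Lemma \ref{lem:table} twice, we find $Z_0=0$ and then $Z_1=0$. The next coefficient gives $L_0Z_2=(c-1)\tau/\sigma$. By Lemma \ref{lem:table} once more, $c=1$, which is a contradiction. \epf

\subsection{The general case}

\begin{prop}\label{prop:rigid}
Let $A=\bigoplus_{k\ge0}A_k$ be a commutative graded algebra, and let $\pi:A\to R$ be a homomorphism to a domain. Let $e\in A$ be homogeneous of positive weight, with $\pi e\ne0$. Suppose that $\Delta:A\times A\to R$ is bilinear and satisfies
\[
\Delta(g,f)=(-1)^n\Delta(f,g),\qquad \delta\Delta=0,\qquad\delta(u\Delta)=0 .
\]
If $n=2$, suppose also that $e$ has weight at least $w_0(2,\mu)$ and that $\Delta(e,e)=0$. Then $\Delta=0$.
\end{prop}

\pf We compute in the fraction field of $R$, and omit $\pi$ from the notation. If $n\geq3$, we replace $e$ by a power, so that in all cases its weight is at least $w_0(n,\mu)$. Put $e_j=e^{2^j}$, and let $w_j$ be its weight. The main step is to show that, for each homogeneous $f$,
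\begin{equation}\label{eq:fe}
\Delta(f,e_j)=0\qquad\hbox{for all large }j .
\end{equation}

\medskip\noindent{\em Odd $n$.} Both $\Delta$ and $u\Delta$ are derivations in the second argument. Evaluating them at $(f,e_j)$ gives
\[
\Delta(f,e_j)=2^je^{2^j-1}\Delta(f,e),\qquad
\big(u(k,w_j)-u(k,w)\big)\Delta(f,e)=0,
\]
where $w$ is the weight of $e$. Since $u(k,\cdot)$ is a nonconstant rational function, $\Delta(f,e)=0$. This proves (\ref{eq:fe}).

\medskip\noindent{\em Even $n$.} For $(a,b)\in\Sigma$, put $C(a,b)=\Delta(e_j^a,e_j^b)/e_j^{a+b}$. The cocycle equation at $(e_j^a,e_j^b,e_j)$ reads
\[
C(a,b+1)=C(a,b)+C(a+b,1)-C(b,1).
\]
By induction on $b$, it follows that $C=d\varphi$, where $\varphi(1)=0$ and $\varphi(a+1)=\varphi(a)-C(a,1)$. The same argument applies to $u\Delta$.

If $n\ge4$, Lemma \ref{lem:scalar} now gives $C=0$. If $n=2$, it gives $C=0$ by induction on $j$. Indeed, $C(1,1)=0$ for $j=0$ by assumption, and the vanishing of $C(2,2)$ for $e_j$ is the vanishing of $C(1,1)$ for $e_{j+1}$. Thus
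\begin{equation}\label{eq:ee}
\Delta(e_j^a,e_j^b)=0\qquad\hbox{for all $j$ and all }(a,b)\in\Sigma .
\end{equation}

Next fix $f$, and put
\[
x_{ab}=\frac{\Delta(fe_j^a,e_j^b)}{e_j^{a+b}},\qquad u_{ab}=u(k+aw_j,bw_j)\qquad(a\ge0,\ b\ge1).
\]
For $b\le2$, the two cocycle equations at $(fe_j^a,e_j^b,e_j)$ and (\ref{eq:ee}) give
\[
x_{a,b+1}=x_{ab}+x_{a+b,1},\qquad u_{a,b+1}\,x_{a,b+1}=u_{ab}\,x_{ab}+u_{a+b,1}\,x_{a+b,1}.
\]
We use $(a,b)=(0,1),(0,2),(1,1)$, and write $x_a=x_{a1}$. This yields
\begin{align*}
u_{02}(x_0+x_1)&=u_{01}x_0+u_{11}x_1,\\
u_{03}(x_0+x_1+x_2)&=u_{01}x_0+u_{11}x_1+u_{21}x_2,\\
u_{12}(x_1+x_2)&=u_{11}x_1+u_{21}x_2 .
\end{align*}
Multiply the first two equations by $(k+1)w_j^2/\gamma$ and the third by $w_j^3/\gamma$. By (\ref{eq:u2}), as $j\to\infty$ the matrix of the system tends to that of
\[
\frac{x_0+x_1}4=x_0,\qquad \frac{x_0+x_1+x_2}9=x_0,\qquad\frac{x_1+x_2}6=\frac{x_1}2+\frac{x_2}6 .
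\]
This system has only the zero solution: the third equation gives $x_1=0$, and then the first two give $x_0=x_2=0$. So the matrix is invertible for large $j$. Hence $x_0=0$, which is (\ref{eq:fe}).

\medskip\noindent{\em End of the proof.} Let $f,g$ be homogeneous. For large $j$, we have $\Delta(g,e_j)=\Delta(fg,e_j)=0$ by (\ref{eq:fe}). The two cocycle equations at $(f,g,e_j)$ then reduce to
\[
\Delta(f,ge_j)=e_j\Delta(f,g),\qquad u(k,l+w_j)\,\Delta(f,ge_j)=u(k,l)\,e_j\Delta(f,g).
\]
Since $u(k,l+w_j)\ne u(k,l)$ for large $j$, we conclude that $\Delta(f,g)=0$. \epf

\section{Universal identities from two products}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $A$ be a bracket algebra on which $*_0$ and $*_\mu$ are associative, for some $\mu\ne0$. Let $\nil$ be the nilradical of the commutative algebra $A$. Then $[\nil,A]_n\subset\nil$ for all $n$, and the bracket algebra $A/\nil$ embeds in a standard algebra. In particular, $A/\nil$ is a Rankin-Cohen algebra.
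\end{thm}

\pf Let $\p$ be a minimal prime of $A$. We construct a standard algebra $R_\p$ and a graded linear map $\pi:A\to R_\p$ with kernel $\p$, such that $\pi1=1$ and
\begin{equation}\label{eq:morphism}
\pi[f,g]_n=[\pi f,\pi g]_n\qquad\hbox{for all }n .
\end{equation}

If $\p$ contains all the elements of positive weight, we take $R_\p=A/\p$ with $D=0$. Both sides of (\ref{eq:morphism}) are then zero for $n>0$.

Otherwise, choose a homogeneous $e\notin\p$ of positive weight. After replacing it by a power, we may assume that its weight is at least $w_0(2,\mu)$. Let $R_\p$ and $\pi$ be given by Proposition \ref{prop:model}, so that (\ref{eq:morphism}) holds for $n=0,1$. Let $n\ge2$, assume that (\ref{eq:morphism}) holds in all lower orders, and put
\[
\Delta(f,g)=\pi[f,g]_n-[\pi f,\pi g]_n .
\]
Equation (\ref{eq:assoc}) holds for both products in $A$ by assumption, and in $R_\p$ by Theorem \ref{thm:cmz}. Its right hand side involves only brackets of order less than $n$, and these are preserved by $\pi$. Subtracting, we obtain
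\[
\delta\Delta=0,\qquad\delta(t_n^\mu\Delta)=0 .
\]
Hence $\delta(u\Delta)=0$. The cochain $\Delta$ has parity $(-1)^n$, and for $n=2$ we have $\Delta(e,e)=0$ by Proposition \ref{prop:model}. So $\Delta=0$ by Proposition \ref{prop:rigid}. This proves (\ref{eq:morphism}).

The product of the algebras $R_\p$, taken weight by weight, is standard. The map from $A$ to this product preserves all the brackets, and its kernel is $\bigcap_\p\p=\nil$. \epf

Together with Theorem \ref{thm:cmz}, this gives axioms for reduced Rankin-Cohen algebras.

\begin{cor}\label{cor:reduced}
Let $A$ be a bracket algebra in which $f^2=0$ implies $f=0$. The following conditions are equivalent.
\begin{enumerate}
\item $A$ is a Rankin-Cohen algebra.
\item $*_\mu$ is associative for every $\mu$.
\item $*_0$ is associative, and $*_\mu$ is associative for one $\mu\ne0$.
\end{enumerate}
\end{cor}

It also describes the universal identities themselves.

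\begin{cor}\label{cor:radical}
Fix $\mu\ne0$. An expression $E$ is a universal identity if and only if there is an $N$ such that $E^N=0$ in every bracket algebra on which $*_0$ and $*_\mu$ are associative.
\end{cor}

\pf Let $F$ be the free bracket algebra on the variables of $E$, divided by the associativity relations of $*_0$ and $*_\mu$. If $E$ is a universal identity, then it lies in the nilradical of $F$ by Theorem \ref{thm:main}. So $E^N=0$ in $F$ for some $N$, and the same $N$ works in every algebra of the class.

Conversely, the algebra of differential polynomials in the variables of $E$ is standard, and it is a domain. If $E^N$ vanishes there, so does $E$. Every evaluation of $E$ in a standard algebra factors through this one. \epf

\begin{rmk}
{\rm The proof works order by order. Suppose that the two products are associative modulo $\hbar^{N+1}$, where $N\ge2$. Then $[\ ,\ ]_0,\dots,[\ ,\ ]_N$ descend to $A/\nil$, and they are restrictions of the brackets of a standard algebra.}
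\end{rmk}

\section{Associativity without the hypotheses}

In this last section, we show that Corollary \ref{cor:reduced} needs both the absence of nilpotent elements and the second product.

\subsection{Algebras with nilpotent elements}

Formula (\ref{eq:rc}) gives the universal identity
\begin{equation}\label{eq:weights}
m\{f,g\}h+k\{g,h\}f+l\{h,f\}g=0 .
\end{equation}

\begin{ex}
{\rm Let $A=\C[x_1,x_2,x_3,z]/(z^2)$, where the $x_i$ have weight $2$ and $z$ has weight $6$. Put
\[
\{f,g\}=z\Big(\frac{\partial f}{\partial x_1}\frac{\partial g}{\partial x_2}-\frac{\partial f}{\partial x_2}\frac{\partial g}{\partial x_1}\Big),\qquad [f,g]_n=0\quad(n\ge2).
\]
Every $*_\mu$ equals $fg+\hbar\{f,g\}$. This product is associative, because the bracket satisfies the Leibniz rule and all double brackets vanish. However, the left hand side of (\ref{eq:weights}) at $(x_1,x_2,x_3)$ is $2zx_3\ne0$.}
\end{ex}

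The failure cannot be repaired by adding finitely many identities. The {\em order} of an iterated bracket is the sum of its indices.

\begin{prop}
For every $n\ge3$, there is a finite dimensional bracket algebra on which all the products $*_\mu$ are associative and all the universal identities of order less than $n$ hold, but which is not a Rankin-Cohen algebra.
\end{prop}

\pf Let $f_1,f_2,f_3$ be variables of weight $2$. Let $T$ be the vector space of dimension $3(n+1)$ whose basis consists of the symbols $[[f_1,f_2]_r,f_3]_{n-r}$, for $0\le r\le n$, and their cyclic permutations. These symbols define $SL_2$-covariant trilinear differential operators of order $n$. By the Clebsch-Gordan rule, the space of such operators has dimension $n+1$. So the universal identities form a subspace of $T$ of dimension at least $2(n+1)$.

Let $S\subset T$ be spanned by the coefficients of $\hbar^n$ in the associators of all the products $*_\mu$, evaluated at all the orderings of $f_1,f_2,f_3$. Reversing an ordering changes such a coefficient only by a sign. By (\ref{eq:t}), each coefficient is a polynomial in $\mu$ of degree at most $\lfloor n/2\rfloor$. Therefore
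\[
\dim S\le3(\lfloor n/2\rfloor+1)<2(n+1),
\]
and some universal identity lies outside $S$.

Let $A$ be the direct sum of $T/S$ and the space with basis $1$, $f_i$ and $[f_i,f_j]_r$, for $i<j$ and $0\le r\le n$. The brackets are those indicated by the symbols and those required by the definition of a bracket algebra. All other brackets of basis elements are zero. Every $*_\mu$ is associative by the choice of $S$, and $A$ is not a Rankin-Cohen algebra.

By polarization, it is enough to check the remaining assertion for multilinear identities. An iterated bracket of order less than $n$ vanishes on three or more basis elements different from $1$. After substituting $1$ for some variables, we are thus left with universal identities in at most two variables. These follow from the definition of a bracket algebra. \epf

\subsection{Eholzer's product alone}

Let $P$ be the standard constant Poisson bivector on $\C^{2d}$. Let $A_k$ be the space of rational functions which are homogeneous of degree $-k$, and put $[f,g]_n=P^n(f,g)/n!$. Then $A$ is a domain, and $*_0$ is the Moyal product, so it is associative. By (\ref{eq:rc}), the identity
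\[
\{f_1,f_2\}\{f_3,f_4\}+\{f_1,f_3\}\{f_4,f_2\}+\{f_1,f_4\}\{f_2,f_3\}=0
\]
is universal. For $d=2$, it fails when the $f_i$ are the inverses of the four coordinates. So the associativity of $*_0$ does not characterize Rankin-Cohen algebras, even among domains.

The identity just used does not involve the weights, but it has four variables. In three variables, the situation is different. We use the fact that, for $d=1$, the substitution $f(z)\mapsto q^{-k}f(p/q)$ turns the brackets (\ref{eq:rc}) with $D=d/dz$ into the operators $P^n/n!$; see \cite{ovsienko,os,bty}.

\begin{prop}
A trilinear identity with constant coefficients which is universal for all weights follows from the associativity of $*_0$.
\end{prop}

\pf We may assume that the identity has a fixed order $n$, and that $n\geq1$, the case $n=0$ being immediate. In the variables $p,q$, it becomes a tridifferential operator with constant coefficients which vanishes on all polynomials in $p/q$ and $1/q$. These polynomials realize all jets at $(p,q)=(0,1)$, so the operator is zero.

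Let $a,b,c$ be the symbols of $P$ acting on the pairs of arguments $(1,2)$, $(2,3)$, $(3,1)$. They are algebraically independent. The symbol of $[[f_1,f_2]_r,f_3]_s$ is $a^r(b-c)^s/(r!\,s!)$. Put
\[
y_1=a+b-c,\qquad y_2=b+c-a,\qquad y_3=c+a-b .
\]
The three cyclic families of double brackets of order $n$ give bases of the homogeneous polynomials of degree $n$ in $(y_3,y_1)$, in $(y_1,y_2)$ and in $(y_2,y_3)$, respectively. The linear relations among these three spaces are spanned by the three which identify the two copies of $y_i^n$. Up to a scalar, these are the coefficients of $\hbar^n$ in the associators of $*_0$ at the three cyclic orderings of $f_1,f_2,f_3$. \epf

\end{document}
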